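\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{On the relations among theta series modulo $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For odd $N=2m+1$, let $[i]$ be the reduction modulo $2$ of the theta series
\begin{equation*}
\sum_{n\equiv i \ (\mathrm{mod}\ N)}q^{n^2}.
\end{equation*}
Monsky found $\binom m2$ quintic relations among $[1],\dots,[m]$ and asked whether they generate all polynomial relations when $N$ is prime. We prove that they do, and that no smaller set of relations does. For every odd $N$ we show that the quintics generate a radical ideal, list its prime components, and deduce a description of all relations. We also show, for primes $N=p\ge5$, that every cusp form on $\Gamma_0(p^2)\cap\Gamma_1(p)$ with integer coefficients is congruent modulo $2$ to a polynomial in the $[i]$.
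\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Notation}
Throughout, $N=2m+1\ge3$ is odd, $k$ is an algebraic closure of $\F_2$, and $\mu_d$ is the group of $d$-th roots of unity in $k$. We fix a generator $\zeta$ of $\mu_N$. In $\F_2[[q]]$ we set
\begin{equation*}
[i]=[i]_N:=\sum_{\substack{n\in\Z\\ n\equiv i\ (\mathrm{mod}\ N)}}q^{n^2},\qquad
F(q):=\sum_{n\ge0}q^{(2n+1)^2}.
\end{equation*}
We abbreviate $\F_2[X_1,\dots,X_m]$ to $\F_2[X]$, and likewise over $k$. Subscripts are extended to all integers by
\begin{equation*}
X_0:=1,\qquad X_{-i}=X_i=X_{i+N},\qquad\text{and we put}\qquad Y_i:=X_{2i}+X_i^4.
\end{equation*}

\section{Introduction}
We begin with the series $[i]$. The terms $n$ and $-n$ of $[0]$ cancel in pairs, so $[0]=1$, and clearly $[-i]=[i]=[i+N]$. This leaves the $m$ series $[1],\dots,[m]$. Define
\begin{align}
R_{i,j}&:=X_i^4X_{2j}+X_j^4X_{2i}+X_{2i}X_{2j}+X_{i+j}^2X_{i-j}^2\notag\\
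&\phantom{:}=Y_iY_j+\big(X_{i+j}X_{i-j}+X_i^2X_j^2\big)^2.\label{eq:R}
\end{align}
In his work on the reciprocals $1/[i]$, Monsky made use of the following quintic relations.
\begin{theorem}\cite{M1}\label{thm:monsky}
Each $R_{i,j}$ vanishes under the substitution $X_r\mapsto[r]$, $1\le r\le m$.
\end{theorem}

The polynomial $R_{i,j}$ is symmetric in $i$ and $j$ and even in each of them, and $R_{i,0}=R_{i,i}=0$. Hence all of these polynomials lie in the ideal
\begin{equation*}
I_N:=(R_{i,j}:1\le i<j\le m)\subset\F_2[X].
\end{equation*}
For example, when $N=5$ there is a single relation,
\begin{equation*}
[1]^5+[2]^5+[1][2]+[1]^2[2]^2=0.
\end{equation*}
Let $J_N\subset \F_2[X]$ be the ideal of all relations among $[1],\dots,[m]$. Theorem \ref{thm:monsky} says that $I_N\subset J_N$. Monsky \cite{M2} asked whether equality holds when $N$ is prime. We know of no earlier proof of this for general primes.

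The question has a classical counterpart. Klein found quartic relations among the odd theta constants of level $N$. V\'elu \cite{V} proved that they cut out the modular curve $X(N)$ when $N$ is prime, whereas extra components occur for composite $N$; see \cite[Section 2.1]{Fi}. Cutting out a projective curve is weaker than generating its ideal. For the quintics we obtain the full ideal.

\begin{theorem}\label{thm:prime}
If $N=p$ is an odd prime, then $I_p=J_p$. This ideal cannot be generated by fewer than $\binom m2$ elements.
\end{theorem}

For composite $N$ the quintics have further solutions. Let $e\mid d\mid N$ with $e>1$, and let $\omega\in\mu_d$. We denote by $P_{d,e,\omega}$ the kernel of the homomorphism $k[X]\to k[[q]]$ given by
\begin{equation}
X_i\longmapsto
\begin{cases}
\omega^{n^2}[n]_e, & \text{if } i=nN/d\text{ with }n\in\Z,\\
0, & \text{if } N/d\nmid i.
\end{cases}\label{eq:twist}
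\end{equation}
Thus $P_{N,N,1}=J_Nk[X]$. The next theorem says that there are no other solutions and no multiplicities.

\begin{theorem}\label{thm:odd}
For every odd $N\ge3$ we have
\begin{equation}
I_Nk[X]=\bigcap_{\substack{e\mid d\mid N\\ e>1}}\ \bigcap_{\omega\in\mu_d/\mu_e}P_{d,e,\omega},\label{eq:decomp}
\end{equation}
where the ideals on the right are distinct primes of dimension one. In particular, $I_N$ is radical, and it is prime if and only if $N$ is prime. Moreover,
\begin{equation}
J_N=\{f\in\F_2[X]\ :\ Y_1Y_2\cdots Y_mf\in I_N\}.\label{eq:colon}
\end{equation}
\end{theorem}

Our proof also determines the singularities of the curve defined by $I_p$. This gives a way to recognize elements of the ring generated by the theta series.

\begin{theorem}\label{thm:forms}
Let $N=p\ge5$ be prime, and let $f\in\Z[[q]]$ be the Fourier expansion of a cusp form of integral weight on $\Gamma_0(p^2)\cap\Gamma_1(p)$. Then the reduction of $f$ modulo $2$ is a polynomial in $[1],\dots,[m]$ with coefficients in $\F_2$.
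\end{theorem}

Since $\Delta\equiv F\pmod 2$, Theorem \ref{thm:forms} applies to $F(q^p)$ and $F(q^{p^2})$. These two series are the subject of \cite{M3}. We claim no novelty for these two cases, nor for the idea of relating the $[i]$ to modular forms, which is central to \cite{M1}.

The proofs use two classical ideas. The first is the $2$-dissection of a product of two theta functions, as in \cite[Theorem 1.1]{H}. Applied to twisted theta series, it gives $m$ independent branches through each solution of the quintics with $Y_1=\dots=Y_m=0$. The second is Ward's idea \cite{W} of identifying the solutions of a quadratic recurrence with division polynomials, which accounts for all remaining solutions. For related addition formulas in characteristic $2$, see \cite{GL}.

Section \ref{sec:prelim} contains the dissections and the facts about elliptic curves that we need. In Section \ref{sec:main} we deduce Theorems \ref{thm:prime} and \ref{thm:odd} from two propositions, which are proved in Sections \ref{sec:cusps} and \ref{sec:points}. Theorem \ref{thm:forms} is proved in Section \ref{sec:forms}.

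\section{Preliminaries}\label{sec:prelim}

We need Theorem \ref{thm:monsky} for a larger class of series, together with a second identity.

\begin{proposition}\label{prop:dissect}
Let $T:\Z\times\Z/N\Z\to k[[q]]$ satisfy $T(n,i)\in kq^{n^2}$, $T(0,0)=1$, and
\begin{equation}
T(s+t)T(s-t)=T(s)^2T(t)^2\qquad\text{for all } s,t\in\Z\times\Z/N\Z.\label{eq:par}
\end{equation}
Put $\theta_i:=\sum_{n\in\Z}T(n,i)$. Then $\theta_0=1$ and $\theta_{-i}=\theta_i$. After the substitution $X_r\mapsto\theta_r$ we have
\begin{subequations}
\begin{gather}
R_{i,j}=0,\label{eq:dissectA}\\
Y_i^2X_i^8=Y_{2i}\sum_{n\ge0}T(2n+1,0).\label{eq:dissectB}
\end{gather}
\end{subequations}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:dissect}]
Taking $s=0$ in \eqref{eq:par} gives $T(t)^2=T(t)T(-t)=T(-t)^2$. Hence $T$ is even, which proves the first two assertions. Taking $s=t$ gives $T(2t)=T(t)^4$. After the substitution we therefore have
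\begin{equation}
X_i^4=\sum_{n\text{ even}}T(n,2i),\qquad Y_i=\sum_{n\text{ odd}}T(n,2i).\label{eq:evenodd}
\end{equation}
Using \eqref{eq:par} and writing $r=a+b$, $r'=a-b$, we obtain
\begin{align*}
X_{i+j}^2X_{i-j}^2&=\sum_{a,b}T(a,i+j)^2T(b,i-j)^2\\
&=\sum_{r\equiv r'\ (\mathrm{mod}\ 2)}T(r,2i)T(r',2j)=X_i^4X_j^4+Y_iY_j,
\end{align*}
which is \eqref{eq:dissectA}. In the same way,
\begin{equation*}
Y_i^2X_i^8=\sum_{\substack{a\text{ odd}\\ b\text{ even}}}T(a,2i)^2T(b,2i)^2
=\sum_{r\text{ odd}}T(r,4i)\sum_{r'\equiv r\ (\mathrm{mod}\ 4)}T(r',0).
\end{equation*}
Exactly one of $\pm(2n+1)$ is congruent to $r$ modulo $4$. As $T$ is even, the inner sum is $\sum_{n\ge0}T(2n+1,0)$, and \eqref{eq:dissectB} follows.
\end{proof}

Condition \eqref{eq:par} is preserved under products. It holds for a fixed element raised to a quadratic form, and for the indicator function of a subgroup of odd index. Hence Proposition \ref{prop:dissect} covers \eqref{eq:twist}: take $T(r,i)=\omega^{n^2}q^{r^2}$ if $i=nN/d$ and $r\equiv n\pmod e$, and $T(r,i)=0$ otherwise. In particular $I_N\subset P_{d,e,\omega}$.

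If $e\nmid n$, then the integers congruent to $n$ modulo $e$ have distinct squares, and both parities occur among them. If $e\mid n$, then $[n]_e=1$. Together with \eqref{eq:evenodd}, this gives
\begin{equation}
\begin{aligned}
X_i\notin P_{d,e,\omega}&\iff N/d\mid i,\\
Y_i\notin P_{d,e,\omega}&\iff N/d\mid i\ \text{ and }\ eN/d\nmid i.
\end{aligned}\label{eq:pattern}
\end{equation}

We turn to elliptic curves. For $\alpha\ne0$, the curve
\begin{equation*}
E_\alpha:\ v^2+uv=u^3+\alpha
\end{equation*}
is elliptic with $j$-invariant $1/\alpha$. Its division polynomials $\psi_n=\psi_{-n}$ lie in $\F_2[\alpha,u]$, with $\psi_0=0$, $\psi_1=1$ and $\psi_2=u$. For odd $n$, the polynomial $\psi_n$ is monic in $u$. Put
\begin{equation*}
\phi_n:=u\psi_n^2+\psi_{n+1}\psi_{n-1},
\end{equation*}
so that $\phi_0=1$ and $\phi_1=u$. We use the following standard facts; see \cite[Exercises 3.7 and 3.34]{S}. A point $Q\ne O$ satisfies $nQ=O$ if and only if $\psi_n(Q)=0$. For a generic point $Q$ and nonzero $n,i,j$, we have
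\begin{equation}
u_n:=u(nQ)=\frac{\phi_n}{\psi_n^2},\qquad
\psi_{i+j}\psi_{i-j}=\psi_i^2\psi_j^2(u_i+u_j),\qquad
\psi_{2i}=\psi_i^4u_i.\label{eq:division}
\end{equation}

\begin{proposition}\label{prop:phi}
For all integers $i,j$ we have, in $\F_2[\alpha,u]$,
\begin{equation}
\phi_{i+j}\phi_{i-j}=\phi_i^2\phi_j^2+\alpha\psi_i^4\psi_j^4.\label{eq:phi}
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:phi}]
The case $ij=0$ is trivial, so we may assume $i\ge j\ge1$. Write $nQ=(u_n,v_n)$ for a generic point $Q$. If $i>j$, the addition law gives
\begin{equation*}
u_{i+j}=\frac{A}{(u_i+u_j)^2},\qquad u_{i-j}=\frac{A+u_iu_j}{(u_i+u_j)^2},
\end{equation*}
where $A=u_iv_j+u_jv_i+u_iu_j(u_i+u_j)$. By the equation of $E_\alpha$,
\begin{equation*}
A^2+u_iu_jA=(u_i+u_j)^2(u_i^2u_j^2+\alpha).
\end{equation*}
Hence $u_{i+j}u_{i-j}(u_i+u_j)^2=u_i^2u_j^2+\alpha$. Now multiply by $\psi_i^4\psi_j^4$ and use \eqref{eq:division}. If $i=j$, multiply the duplication formula $u_{2i}u_i^2=u_i^4+\alpha$ by $\psi_i^8$.
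\end{proof}

The last ingredient is a theorem of Igusa.

\begin{proposition}\cite{I1,I2}\label{prop:igusa}
Let $e\ge3$ be odd and let $\alpha$ be transcendental over $k$. The $u$-coordinates of the nonzero $e$-torsion points of $E_\alpha$ generate a Galois extension of $k(\alpha)$ with group $\mathrm{SL}_2(\Z/e\Z)/\{\pm1\}$, acting in the natural way.
\end{proposition}

Thus the $u$-coordinates of the points of exact order $e$ are the roots of one irreducible monic factor of $\psi_e$ in $k[\alpha][u]$. Specializing $\alpha$ to an element of $k^\times$ induces an isomorphism on $e$-torsion. It follows that
\begin{equation*}
U_e:=\{(\alpha,u(Q))\ :\ \alpha\in k^\times,\ Q\in E_\alpha(k)\text{ of exact order }e\}
\end{equation*}
is an irreducible curve, closed in $k^\times\times k$. Since $\psi_2=u$, the function $u$ has no zero on $U_e$.

\section{Proofs of Theorems \ref{thm:prime} and \ref{thm:odd}}\label{sec:main}

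Let $V$ be the affine scheme over $k$ defined by $I_N$, and let $C_{d,e,\omega}\subset V$ be the irreducible variety defined by $P_{d,e,\omega}$. Points of $V$ are always $k$-points. We call a point a \emph{cusp} if $Y_1,\dots,Y_m$ all vanish there. There are only finitely many cusps, because the equations $X_{2i}=X_i^4$ imply $X_i=X_i^{4^r}$ whenever $2^r\equiv1\pmod N$.

Both theorems follow from the next two propositions. Put
\begin{equation*}
B:=\{(f_1,\dots,f_m)\in k[[q]]^m\ :\ f_1(0)=\dots=f_m(0)\}.
\end{equation*}

\begin{proposition}\label{prop:cusps}
Let $c$ be a cusp. There are $m$ nonconstant substitutions of the kind in Proposition \ref{prop:dissect}, each equal to $c$ at $q=0$, which together induce an isomorphism $\widehat{\mathcal O}_{V,c}\to B$.
\end{proposition}

\begin{proposition}\label{prop:points}
Each $C_{d,e,\omega}$ has dimension one, and every point of $V$ that is not a cusp lies on one of these curves.
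\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
By \eqref{eq:R},
\begin{equation*}
dR_{i,j}=Y_i\,dX_{2j}+Y_j\,dX_{2i}.
\end{equation*}
The variables $X_2,X_4,\dots,X_{2m}$ are a permutation of $X_1,\dots,X_m$. At a point where $Y_i\ne0$, a tangent vector to $V$ is therefore determined by its coordinate $dX_{2i}$. So the tangent space has dimension at most one. By Proposition \ref{prop:points} the point lies on a curve in $V$. It is thus a smooth point of $V$, of local dimension one.

By Proposition \ref{prop:cusps}, the local ring at a cusp is reduced and has dimension one. Hence $V$ is reduced and has no isolated points. The curves $C_{d,e,\omega}$ cover all but finitely many points of $V$, so they cover $V$. This shows that $I_Nk[X]$ is the intersection of all the $P_{d,e,\omega}$.

If $\eta\in\mu_e$, then $q\mapsto\eta q$ multiplies $[n]_e$ by $\eta^{n^2}$. Hence $P_{d,e,\omega\eta}=P_{d,e,\omega}$. Conversely, the ideal $P_{d,e,\omega}$ determines $d$ and $e$ by \eqref{eq:pattern}. It also determines $\omega^{2e}$, which is the image of
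\begin{equation*}
X_{(e+1)N/d}\big/\big(X_{N/d}X_{eN/d}\big)
\end{equation*}
under \eqref{eq:twist}, and therefore it determines $\omega$ modulo $\mu_e$. This proves \eqref{eq:decomp} and shows that the primes there are distinct.

If $N$ is prime, the right side of \eqref{eq:decomp} has the single term $P_{N,N,1}$. If $N$ has a divisor $d$ with $1<d<N$, then $P_{d,d,1}$ and $P_{N,N,1}$ are distinct minimal primes, both defined over $\F_2$. In that case $I_N$ is not prime.

Finally, \eqref{eq:pattern} shows that $Y_1\cdots Y_m$ lies in every prime of \eqref{eq:decomp} except $P_{N,N,1}$. Since $I_Nk[X]\cap\F_2[X]=I_N$, we obtain \eqref{eq:colon}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
For $N=p$, identity \eqref{eq:decomp} reads $I_pk[X]=J_pk[X]$, so $I_p=J_p$. Let $\mathfrak n:=(X_1,\dots,X_m)$. For $1\le i<j\le m$ we have $R_{i,j}\equiv X_{2i}X_{2j}\pmod{\mathfrak n^3}$. Thus $I_p\subset\mathfrak n^2$, and the image of $I_p$ in $\mathfrak n^2/\mathfrak n^3$ has dimension $\binom m2$. Any set of generators of $I_p$ must span this image.
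\end{proof}

\section{On the local ring at a cusp}\label{sec:cusps}

For a point $x$ of $V$, let $x_i$ be the value of $X_i$, and let $y_i$ be the unique square root of the value of $Y_i$. Taking square roots in \eqref{eq:R} gives
\begin{equation}
x_{i+j}x_{i-j}=x_i^2x_j^2+y_iy_j\qquad\text{for all }i,j.\label{eq:star}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:cusps}]
At the cusp $c$, equation \eqref{eq:star} becomes $c_{i+j}c_{i-j}=c_i^2c_j^2$. For any $a,b\in\Z/N\Z$, the function
\begin{equation*}
T(n,i):=\zeta^{nb(2i-na)}\,c_{i-na}\,q^{n^2}
\end{equation*}
therefore satisfies the hypotheses of Proposition \ref{prop:dissect}. The resulting branch of $V$ is
\begin{equation*}
\theta_i=c_i+\big(g_{a,b}(i)+g_{a,b}(-i)\big)q+O(q^4),\qquad
g_{a,b}(i):=\zeta^{b(2i-a)}c_{i-a}.
\end{equation*}
We call the vector of coefficients of $q$ in $\theta_1,\dots,\theta_m$ its tangent vector. Since $N$ is odd and $c_0=1$,
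\begin{equation*}
\sum_{b\in\Z/N\Z}\zeta^{-ab}g_{a,b}(i)=c_{i-a}\sum_{b\in\Z/N\Z}\zeta^{2b(i-a)}=
\begin{cases}1,& i\equiv a\pmod N,\\ 0,&\text{otherwise}.\end{cases}
\end{equation*}
Taking $a=1,\dots,m$, we see that the tangent vectors span $k^m$. Choose $m$ branches with linearly independent tangent vectors. Let $Z_1,\dots,Z_m$ be the affine coordinates centered at $c$ that are dual to these vectors. The chosen branches give a homomorphism
\begin{equation*}
\pi:\widehat{\mathcal O}_{V,c}\to B,\qquad \pi(Z_r)=(0,\dots,q,\dots,0)+O(q^2),
\end{equation*}
with $q$ in position $r$.

Let $\mathfrak m\subset k[X]$ be the maximal ideal of $c$. We have $Y_i\equiv X_{2i}+c_{2i}\pmod{\mathfrak m^2}$, so $Y_1,\dots,Y_m$ is a basis of $\mathfrak m/\mathfrak m^2$. The expression squared in \eqref{eq:R} lies in $\mathfrak m$. Hence $R_{i,j}\in\mathfrak m^2$, and its class in $\mathfrak m^2/\mathfrak m^3$ is $Y_iY_j$ plus a linear combination of $Y_1^2,\dots,Y_m^2$. These $\binom m2$ quadratic forms, for $1\le i<j\le m$, are linearly independent.

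By \eqref{eq:dissectA}, each of these forms vanishes on the $m$ chosen tangent vectors. The space of all quadratic forms with that property has the basis $Z_rZ_s$, $r<s$. Comparing dimensions, we find that our forms span this space. We thus obtain homomorphisms of graded rings
\begin{equation*}
k[Z_1,\dots,Z_m]/(Z_rZ_s:r<s)\longrightarrow
\operatorname{gr}\widehat{\mathcal O}_{V,c}\xrightarrow{\ \operatorname{gr}\pi\ }\operatorname{gr}B,
\end{equation*}
where $\operatorname{gr}$ refers to powers of the maximal ideals. The first map is surjective. The composite sends $Z_r^n$ to $(0,\dots,q^n,\dots,0)$ for $n\ge1$, so it is bijective. Hence $\operatorname{gr}\pi$ is an isomorphism. Both local rings are complete, and so $\pi$ is an isomorphism.
\end{proof}

\section{On the remaining solutions of the quintics}\label{sec:points}

We first determine which coordinates of a point can vanish.

\begin{proposition}\label{prop:support}
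Let $x$ be a point of $V$. Then $\Sigma:=\{i\in\Z/N\Z: x_i\ne0\}$ is a subgroup, and $y_i=0$ for $i\notin\Sigma$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:support}]
Suppose that $x_a=0$ and $y_a\ne0$. Equation \eqref{eq:star} with $(i,j)=(a,a)$ gives $x_{2a}\ne0$, and with $(i,j)=(2a,a)$ it gives $y_{2a}=0$. Consequently
\begin{equation*}
x_{2(n+1)a}\,x_{2(n-1)a}=x_{2na}^2x_{2a}^2\qquad\text{for all }n.
\end{equation*}
By induction $x_{2na}\ne0$ for all $n\ge0$. Taking $2n=N+1$ contradicts $x_a=0$. This proves the second assertion.

Now let $r,s\in\Sigma$, and apply \eqref{eq:star} with $i=(r+s)/2$ and $j=(r-s)/2$ in $\Z/N\Z$. The left side is nonzero, so $(r+s)/2\in\Sigma$ by what we have just proved. Since $0\in\Sigma$, halving permutes the finite set $\Sigma$, and hence so does doubling. Therefore $r+s\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:points}]
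Let $x$ be a point of $V$ that is not a cusp, and let $d$ be the order of $\Sigma$. For $n\in\Z$ put
\begin{equation*}
s_n:=x_{nN/d},\qquad t_n:=y_{nN/d}.
\end{equation*}
These sequences are even and have period $d$, and they satisfy
\begin{equation}
s_{i+j}s_{i-j}=s_i^2s_j^2+t_it_j.\label{eq:st}
\end{equation}
No $s_n$ is zero, and by Proposition \ref{prop:support} some $t_n$ is nonzero.

If $t_a=0$, then \eqref{eq:st} with $j=a$ gives $s_{na}=s_a^{n^2}$ by induction. In that case $t_{na}^2=s_{2na}+s_{na}^4=0$ for all $n$. Since both $1$ and $2$ generate $\Z/d\Z$, it follows that $t_1t_2\ne0$. We may therefore define $\lambda,u,\alpha\in k^\times$ by
\begin{equation*}
\lambda^2=\frac{t_2}{t_1s_1^4},\qquad u=\frac{s_1}{\lambda},\qquad \sqrt\alpha=\frac{t_1}{\lambda^2}.
\end{equation*}
We claim that
\begin{equation}
s_n=\lambda^{n^2}\phi_n(\alpha,u),\qquad t_n=\sqrt\alpha\,\lambda^{2n^2}\psi_n(\alpha,u)^4.\label{eq:param}
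\end{equation}

By Proposition \ref{prop:phi}, the right sides of \eqref{eq:param} also satisfy \eqref{eq:st}. The definitions of $\lambda,u,\alpha$ give \eqref{eq:param} for $s_0,s_1,t_0,t_1,t_2$, and hence for $s_2=s_1^4+t_1^2$. Suppose that it holds for $s_0,\dots,s_{n+1}$, where $n\ge1$. Since $t_1\ne0$, equation \eqref{eq:st} with $(i,j)=(n,1)$ shows that it holds for $t_n$. Since $s_{n-2}\ne0$, equation \eqref{eq:st} with $(i,j)=(n,2)$ then shows that it holds for $s_{n+2}$. The claim follows by induction.

Let $Q$ be a point of $E_\alpha$ with first coordinate $u$. By \eqref{eq:param}, we have $t_n=0$ if and only if $nQ=O$. As $t_d=t_0=0$, the order $e$ of $Q$ divides $d$, and $e>1$. We call $(d,e)$ the \emph{type} of $x$. It can be read off from which of the $x_i$ and $y_i$ vanish. Periodicity also gives $s_{d+1}=s_1s_d$, that is,
\begin{equation}
\lambda^{2d}\phi_{d+1}=u\phi_d.\label{eq:kummer}
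\end{equation}

For $e\mid d\mid N$ with $e>1$, let $W_{d,e}$ be the variety of all $(\alpha,u,\lambda)$ with $(\alpha,u)\in U_e$ that satisfy \eqref{eq:kummer}. On $U_e$ we have $\psi_d=0$, while $\psi_{d-1}$ and $\psi_{d+1}$ have no zeros. Hence
\begin{equation*}
\phi_d=\psi_{d+1}\psi_{d-1}\qquad\text{and}\qquad \phi_{d+1}=u\psi_{d+1}^2
\end{equation*}
are units on $U_e$. The projection $W_{d,e}\to U_e$ is therefore finite. Because $k$ has characteristic $2$, each fiber is a single orbit of $\mu_d$, acting by $\lambda\mapsto\omega\lambda$.

Define a morphism $\rho_{d,e}:W_{d,e}\to k^m$ by setting $X_{nN/d}=\lambda^{n^2}\phi_n$ for $0<n<d/2$, and setting the other coordinates equal to zero. We have shown that every point of $V$ of type $(d,e)$ lies in the image of $\rho_{d,e}$. In particular $\dim V\le1$. The series $[1]_e$ is nonconstant, hence transcendental over $k$. Thus each $C_{d,e,\omega}$ has dimension exactly one.

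By \eqref{eq:pattern}, all but finitely many points of $C_{d,e,1}$ have type $(d,e)$. So there is an irreducible component $W'$ of $W_{d,e}$ such that $C_{d,e,1}$ is the closure of $\rho_{d,e}(W')$. This component has dimension one and is finite over the irreducible curve $U_e$, so it maps onto $U_e$. As the fibers are $\mu_d$-orbits, we conclude that
\begin{equation*}
W_{d,e}=\bigcup_{\omega\in\mu_d}\omega W'.
\end{equation*}
Replacing $\lambda$ by $\omega\lambda$ multiplies $X_{nN/d}$ by $\omega^{n^2}$. By \eqref{eq:twist}, this scaling carries $C_{d,e,1}$ to $C_{d,e,\omega}$. Hence $\rho_{d,e}(\omega W')\subset C_{d,e,\omega}$, and every point of type $(d,e)$ lies on one of these curves.
\end{proof}

\section{On cusp forms modulo $2$}\label{sec:forms}

In this section $N=p\ge5$ is prime. Let $S\subset k[[q]]$ be the $k$-algebra generated by $[1],\dots,[m]$, and let $L$ be its field of fractions. By Theorem \ref{thm:prime}, $V$ is an integral curve with coordinate ring $S$.

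We recall some standard facts about the modular curve $X(p)$ over $k$; see \cite{I2} and \cite[Sections 1.6 and 2.0]{K}. Write $j(q)=1/F(q)$ for the modular invariant modulo $2$. Expansion in $q=e^{2\pi i\tau/p}$ embeds the function field $K$ of $X(p)$ in $k((q))$. The field $K$ is Galois over $k(j(q^p))$ with group $\mathrm{PSL}_2(\F_p)$. This group acts faithfully on the $p+1$ roots of the modular polynomial
\begin{equation}
\Phi_p\big(j(q^p),Z\big)=\big(Z-j(q^{p^2})\big)\prod_{\eta\in\mu_p}\big(Z-j(\eta q)\big),\label{eq:modpoly}
\end{equation}
so $K$ is generated by $j(q^p)$ and these roots. The function $j(q^{p^2})$ has poles only at the cusps of $X(p)$. It vanishes at every supersingular point, because $0$ is the only supersingular invariant in characteristic $2$. The Hasse invariant has weight one and expansion $1$, and it vanishes only at the supersingular points.

\begin{proof}[Proof of Theorem \ref{thm:forms}]
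Put $H:=F(q^{p^2})$. Applying \eqref{eq:dissectB} to the series $[i]$ gives
\begin{equation}
H=\frac{Y_1^2X_1^8}{Y_2}\in L.\label{eq:H}
\end{equation}
A point of $V$ that is not a cusp has type $(p,p)$. So $Y_2$ does not vanish there, and $H$ is regular there. Each branch in Proposition \ref{prop:cusps} is nonconstant and therefore embeds $L$ in $k((q))$. Applying \eqref{eq:dissectB} to such a branch shows that it maps $H$ into $qk[[q]]$.

We next show that $K\subset L$. For $\eta\in\mu_p$, sorting the odd squares by the residues of their square roots and using \eqref{eq:evenodd} gives
\begin{equation*}
F(\eta q)=H+\sum_{i=1}^m\eta^{4i^2}Y_i.
\end{equation*}
Hence all roots of \eqref{eq:modpoly} lie in $L$. The roots of $\Phi_p(j(\eta q),Z)$ are $j(q^p)$ and the $p$ series $j(\xi q^{1/p})$ with $\xi^p=\eta$. Comparing leading terms, we see that these roots are simple, and that $j(q^p)$ is the only root common to the cases $\eta=1$ and $\eta=\zeta$. Thus $Z-j(q^p)$ is the greatest common divisor of two polynomials in $L[Z]$. This gives $j(q^p)\in L$, and so $K\subset L$.

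Let $f$ be as in the theorem, of weight $w$. Then $f(\tau/p)$ is a cusp form on $\Gamma(p)$, and by the $q$-expansion principle it can be reduced modulo a prime above $2$. Dividing the reduction by the $w$-th power of the Hasse invariant gives an element $\bar f\in K$ whose expansion is $f$ modulo $2$. The function $\bar f$ has poles only at supersingular points, and it vanishes at every cusp of $X(p)$.

At a place of $L$ where $H$ is finite, $j(q^{p^2})=1/H$ is not zero, so $\bar f$ is finite. At a place where $H$ vanishes, $j(q^{p^2})$ has a pole, so $\bar f$ vanishes. It follows that $\bar f$ is regular at the smooth points of $V$, and that every branch in Proposition \ref{prop:cusps} maps $\bar f$ into $qk[[q]]$.

Let $c$ be a cusp of $V$, and write $\bar f=a/b$ with $a,b\in\mathcal O_{V,c}$. The $m$ expansions of $\bar f$ along the branches at $c$ form an element of $B$. By Proposition \ref{prop:cusps},
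\begin{equation*}
a\in b\,\widehat{\mathcal O}_{V,c}\cap\mathcal O_{V,c}=b\,\mathcal O_{V,c}.
\end{equation*}
Thus $\bar f$ lies in every local ring of $V$, and so $\bar f\in S$. Both $\bar f$ and the $[i]$ have coefficients in $\F_2$. Applying an $\F_2$-linear projection $k\to\F_2$ to the coefficients of a polynomial representing $\bar f$ gives one with coefficients in $\F_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Fi} T. A. Fisher, {\em On families of $n$-congruent elliptic curves}, arXiv:1105.1706.

\bibitem{GL} P. Gaudry, D. Lubicz, {\em The arithmetic of characteristic $2$ Kummer surfaces and of elliptic Kummer lines}, Finite Fields Appl. {\bf 15} (2009), 246--260.

\bibitem{H} D. R. Hickerson, {\em A proof of the mock theta conjectures}, Invent. Math. {\bf 94} (1988), 639--660.

\bibitem{I1} J. Igusa, {\em Fibre systems of Jacobian varieties, III}, Amer. J. Math. {\bf 81} (1959), 453--476.

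\bibitem{I2} J. Igusa, {\em Kroneckerian model of fields of elliptic modular functions}, Amer. J. Math. {\bf 81} (1959), 561--577.

\bibitem{K} N. M. Katz, {\em $p$-adic properties of modular schemes and modular forms}, in: Modular Functions of One Variable III, Lecture Notes in Math. {\bf 350}, Springer, 1973, 69--190.

\bibitem{M1} P. Monsky, {\em The reciprocals of some characteristic $2$ ``theta series''}, arXiv:1107.4137.

\bibitem{M2} P. Monsky, {\em What are the polynomial relations between these characteristic $2$ ``thetas''?}, question on MathOverflow.

\bibitem{M3} P. Monsky, {\em Existence of certain identities involving characteristic $2$ ``thetas''}, question on MathOverflow.

\bibitem{S} J. H. Silverman, {\em The Arithmetic of Elliptic Curves}, second edition, Springer, 2009.

\bibitem{V} J. V\'elu, {\em Courbes elliptiques munies d'un sous-groupe $\Z/n\Z\times\mu_n$}, Bull. Soc. Math. France, M\'em. {\bf 57} (1978).

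\bibitem{W} M. Ward, {\em Memoir on elliptic divisibility sequences}, Amer. J. Math. {\bf 70} (1948), 31--74.

\end{thebibliography}
\end{document}
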